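\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\shift}{\operatorname{ShC}}
\newcommand{\queue}{\operatorname{DTQP}}
\newcommand{\myqed}{\hfill $\blacktriangle$}

\begin{document}

\title{Zero-Error Capacity of Runlength-Limited Shift Channels and of FIFO Lines With Finite Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kova\v{c}evi\'c, Stojakovi\'c and Tan found the zero-error capacities of the $P$-ary shift channel and of the single-server FIFO queue, assuming unconstrained inputs and no packet loss. We remove each of these assumptions. In Model A, particles are shifted by at most $K$ cells and the input obeys a $(d,k)$ runlength constraint. We give an explicit upper bound on the capacity and prove that it is attained if and only if $K+1$ divides $2(k-d)$ or $k-d$ divides $K+1$. This settles the case $K=1$ for every constraint. In general the bound is within $O\big((K+1)^2/(k-d)^2\big)$ of the capacity. In Model B, packets cross a line of servers and delay elements with arbitrary buffer limits, and are lost if they cannot be admitted. For every such line we construct optimal codes of every length, and we determine the capacity whenever the total buffer is finite or the line is lossless. Both earlier capacity formulas are special cases, and the result answers the question about finite buffers raised by their authors.
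\end{abstract}

\section{Introduction and preliminaries}

When information is carried by the positions of particles in a register, or by the times at which packets are sent, unknown displacements act as noise. Kova\v{c}evi\'c, Stojakovi\'c and Tan \cite{kst} determined how much can be sent without error over two channels of this kind. With $P$ types of particles and shifts of at most $K$ cells, the zero-error capacity is $\log r$, where
\begin{equation}\label{eq:old1}
 r^{K+1}=Pr^K+1,\qquad r>0
\end{equation}
\cite[Thm 4]{kst}. For a queue with an infinite buffer and processing time $\kappa$ supported on $\{0,\ldots,K\}$, it is
\begin{equation}\label{eq:old2}
 \max\Big\{\frac{\log(P+1)}{K+1},\ \frac{\log P}{\mathbb E[\kappa]+1}\Big\}
\end{equation}
\cite[Thm 6]{kst}. Recording devices, however, restrict the distance between consecutive particles, and routers have finite buffers and come in series.

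The rest of this section defines two models with these features. Section \ref{sec:A} treats the runlength-limited shift channel. Its main result, Theorem \ref{thm:A}, extends \eqref{eq:old1} to a bound for all parameters and says exactly when that bound is the capacity. Section \ref{sec:B} treats lines of queues. Theorems \ref{thm:code} and \ref{thm:B} give optimal codes and a capacity formula containing both \eqref{eq:old1} and \eqref{eq:old2}. Section \ref{sec:end} lists what remains open.

\subsection{Model A}

Fix integers $P\ge1$, $K\ge0$ and $0\le d<k$. A word over $\{0,1,\ldots,P\}$ describes a register, with $0$ for an empty cell and $p\ne0$ for a particle of type $p$. The shift channel $\shift(P;K)$ of \cite{kst} moves each particle to the right by between $0$ and $K$ cells, keeping the particles in distinct cells and in their original order. Every such outcome is possible. Shifts in a range $[K_1,K_2]$ reduce to this case with $K=K_2-K_1$ \cite[Lem.~1]{kst}.

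In Model A the inputs must be concatenations of the words $0^jp$ with $d\le j\le k$ and $1\le p\le P$. The outputs are not constrained.

\subsection{Model B}

An input over $\{0,1,\ldots,P\}$ now lists the packets offered in slots $1,\ldots,n$. A \emph{FIFO line} consists of an entrance, numbered $0$, and stations $1,\ldots,J$. Its buffers are described by a finite set of \emph{windows} $(v,u,B)$, where $0\le v\le u\le J$ and $B\ge1$. Such a window allows at most $B$ packets in the section from $v$ to $u$. The windows $(0,0,1)$ and $(J,J,1)$ are always present.

Formally, the $l$'th admitted packet is admitted in slot $t_0(l)$ and leaves station $v$ in slot $t_v(l)$. Put $t_{-1}(l)=1$ and
\begin{equation}\label{eq:rec}
 \beta_v(l)=\max\Big\{t_{v-1}(l),\ \max_{(v,u,B):\,B<l}\big(t_u(l-B)+1\big)\Big\},
\end{equation}
where the inner maximum, over the windows starting at $v$, is omitted if it is empty. Then $t_0(l)$ is the first nonempty input slot not earlier than $\beta_0(l)$. Packets passed over by this rule are \emph{lost}. For $v\ge1$,
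\[
 t_v(l)=\beta_v(l)+\kappa_{v,l}.
\]
The processing times $\kappa_{v,l}$ are independent, and the law of $\kappa_{v,l}$ depends only on $v$ and has support $\{0,\ldots,K_v\}$. The output has the $l$'th admitted packet in slot $t_J(l)$ and zeros elsewhere. It ends at slot $n$ or at the last departure, whichever is later.

A station $v\ge1$ with the window $(v,v,1)$ is called a \emph{server}. The queue $\queue$ of \cite{kst} is the line with $J=1$ and $K_1=K$. The line with $J=2$, $K_1=K$ and $K_2=0$ has the same outputs as the $\shift(P;K)$, up to trailing zeros. Adding the window $(0,J,B)$ to either gives a system that holds at most $B$ packets and drops those that arrive while it is full.

\subsection{Zero-Error Codes and Zero-Error Capacity}

A set $\mathcal C$ of inputs of length $n$ is a \emph{zero-error code} if its members have pairwise disjoint sets of possible outputs. Following \cite{kst}, its rate is $(\log|\mathcal C|)/L_{\rm av}$, where $L_{\rm av}$ is the expected output length for a uniformly chosen codeword and logarithms are binary. The \emph{zero-error capacity} is the supremum of the limiting rates of sequences of zero-error codes with $n\to\infty$. When delays are bounded, as in Model A, $L_{\rm av}$ may be replaced by $n$.

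\subsection{Previous Work}

Model A with $P=1$ and symmetric shifts (even $K$) goes back to Shamai and Zehavi \cite{sz} and Krachkovsky \cite{kr}. The latter proved bounds on the zero-error capacity that coincide in some cases; see also the account in \cite{rll}. We have not been able to compare our bounds with the full text of \cite{kr}, and we claim no priority for the equality cases in which one of $K+1$ and $k-d$ divides the other. These follow from rounding to a lattice, as in \cite{kst}, and from the corridor construction of Kolmogorov and Tikhomirov for Lipschitz functions \cite{kt}. Our covering uses the same two slopes as their corridors, together with a local rule for choosing between them.

Optimal codes for the unconstrained shift channel were found in \cite{kp,kst}. The codes in Section \ref{sec:B} extend the greedy codes of these papers. Finite buffers with packet loss are proposed as an open direction in \cite[Sec.~VI]{kst}. The ordinary capacity of a bufferless queue is studied in \cite{tyb}. Recursions such as \eqref{eq:rec} are standard in max-plus system theory \cite{bcoq}. Forcing departures onto a fixed schedule is a known way to jam a timing channel \cite{gh}. All our converses cover the inputs by sets of mutually confusable words, an idea due to Shannon \cite{sh}.

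\section{Zero-error capacity of the runlength-limited shift channel}
\label{sec:A}

Throughout this section $C$ is the zero-error capacity of Model A, and
\[
 m=K+1,\quad D=k-d=qm+a,\quad 0\le a<m,\quad \theta=a/m,
\]
with $q$ an integer. Write $[j]_z=1+z+\cdots+z^{j-1}$ and
\[
 G(z)=[q+1]_z^{\,1-\theta}\,[q+2]_z^{\,\theta}.
\]
Let $r>1$ be the unique solution of
\begin{equation}\label{eq:r}
 r^{d+1}=P\,G(r^{-m}).
\end{equation}
For $d=0$ and $k\to\infty$ this equation turns into \eqref{eq:old1}.

\begin{theorem}\label{thm:A}
For all $P,K,d,k$ the following hold.
\begin{itemize}
\item[(a)] $C\le\log r$.
\item[(b)] $C=\log r$ if and only if $m\mid 2D$ or $D\mid m$.
\item[(c)] Let $q\ge2$, $z=r^{-m}$ and $\eta=z^q/[q+1]_z^2$. Then $\eta\le(q+1)^{-2}$ and
\[
 C\ \ge\ \log r+\frac{\log(1-4\eta)}{d+1}.
\]
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:proofA}.

\subsection{Reduction to Covering and Packing}

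A \emph{path} of length $N$ is an integer vector ${\bf x}=(x_0,\ldots,x_N)$ whose steps $x_i-x_{i-1}$ lie in $[0,D]$. An input with particles in cells $s_1<\cdots<s_W=n$ corresponds to its sequence of types and the path $x_0=0$, $x_i=s_i-i(d+1)$. Two inputs are confusable if and only if they have the same sequence of types and their paths differ by less than $m$ in every coordinate. Necessity is clear. For sufficiency, move the $i$'th particle of each input to the larger of the two $i$'th positions.

For ${\bf c}\in\mathbb Z^{N+1}$, the \emph{cube} $Q({\bf c})$ is $\prod_i[c_i,c_i+m)$. Let $\mathcal S$ be a finite family of such vectors, all with $c_0=0$. We call $\mathcal S$ a \emph{cover} if its cubes contain every path with $0\le x_0<m$. We call it a \emph{packing} if its members are paths and no cube contains two of them. Its \emph{enumerator} is
\[
 F_{\mathcal S}(t)=\sum_{{\bf c}\in\mathcal S}t^{c_N}.
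\]
Two vectors are concatenated by translating the second so that it starts where the first ends. Concatenation of families multiplies their enumerators. It preserves covers, because ${\bf x}\in Q({\bf c})$ gives $0\le x_N-c_N<m$. It preserves packings, as one sees by looking at the first factor in which two concatenations differ.

\begin{lemma}\label{lem:red}
Let $\rho>1$ and $\Phi=(P\rho^{-d-1})^NF_{\mathcal S}(1/\rho)$. If $\mathcal S$ is a cover and $\Phi\le1$, then $C\le\log\rho$. If $\mathcal S$ is a packing and $\Phi\ge1$, then $C\ge\log\rho$.
\end{lemma}
\begin{IEEEproof}
Consider the codewords of weight $W$ in a zero-error code of length $n$. Extend their paths by zero steps to length $jN$, where $j=\lceil W/N\rceil$. Each path lies in a cube of the $j$-fold concatenation of the cover, whose corner ends at a value at most $n-W(d+1)$. There are at most $\rho^{n-W(d+1)}F_{\mathcal S}(1/\rho)^j$ such cubes, and each accounts for at most $P^W$ codewords. The product of these two numbers is $\rho^n(P\rho^{-d-1})^{W-jN}\Phi^j=O(\rho^n)$. Summing over $W\le n$ proves the first claim.

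The $j$-fold concatenation of a packing, with all choices of types, gives for each $n$ a zero-error code, of size $A_j(n)$ say. We have $\sum_nA_j(n)\rho^{-n}=\Phi^j\ge1$, and only $jN\le n\le jN(k+1)$ contribute. Hence $A_j(n)\ge\rho^n/(n(k+1))$ for some $n\ge jN$.
\end{IEEEproof}

\subsection{A Cover and a Packing}

A run of zero steps preserves the lattice $m\mathbb Z$. A run of steps of size $D$ follows the moving lattice $iD+m\mathbb Z$. We shall put each coordinate of a corner in one of these two lattices, according to the slope around it.

For $0\le i\le m$, let $a_i\in\{0,\ldots,m-1\}$ be the residue of $iD$ modulo $m$, and for $i\ge1$ define $w_i\in\{0,1\}$ by
\[
 a_i=a_{i-1}+a-mw_i .
\]
Call $i$ \emph{free} if $a_i\ne0$. The indices $0$ and $m$ are not free, so $\sum_iw_i=a$. Therefore the set $U=\prod_{i=1}^m\{0,\ldots,q+w_i\}$ satisfies
\begin{equation}\label{eq:U}
 \sum_{{\bf u}\in U}z^{u_1+\cdots+u_m}=G(z)^m .
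\end{equation}
Both constructions use vectors of the form
\begin{equation}\label{eq:form}
 c_i=my_i+a_ib_i,\qquad y_i\in\mathbb Z,\quad b_i\in\{0,1\},
\end{equation}
where $y_0=0$, and $b_i=0$ unless $i$ is free.

\begin{proposition}\label{prop:cover}
Let $\mathcal T$ be the set of paths of length $m$ of the form \eqref{eq:form} such that, for every free $i$,
\begin{equation}\label{eq:rule}
 b_i=1\iff c_{i+1}-c_{i-1}>D .
\end{equation}
Then $\mathcal T$ is a cover, and $F_{\mathcal T}(t)\le G(t^m)^m$ coefficientwise.
\end{proposition}
\begin{IEEEproof}
We first rewrite the rule. For any vector \eqref{eq:form} and any free $i$,
\[
 c_{i+1}-c_{i-1}-D=m(y_{i+1}-y_{i-1}-q)+\Delta,
\]
where, for $(b_{i-1},b_{i+1})=(0,0),(0,1),(1,0),(1,1)$ respectively, $\Delta$ equals
\[
 -a,\quad a_i-mw_{i+1},\quad -a_i-mw_i,\quad a-mw_i-mw_{i+1}.
\]
Since $0<a,a_i<m$, the number $\Delta$ is not a multiple of $m$, and $\lfloor\Delta/m\rfloor=-1+(1-w_{i+1})b_{i+1}-w_ib_{i-1}$. Thus $c_{i+1}-c_{i-1}>D$ is equivalent to
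\begin{equation}\label{eq:star}
 y_{i+1}-y_{i-1}+(1-w_{i+1})b_{i+1}-w_ib_{i-1}\ge q+1 .
\end{equation}

\emph{Counting.} For ${\bf c}\in\mathcal T$ we have
\[
 c_{i-1}\le c_i\le my_{i-1}+a_{i-1}+D=m(y_{i-1}+q+w_i)+a_i ,
\]
so the steps of $\bf y$ form an element of $U$. By \eqref{eq:U}, it suffices to show that $\bf y$ determines $\bf b$. Suppose that two members of $\mathcal T$ have the same $\bf y$ and that their bits differ on a nonempty set $I$. By \eqref{eq:star}, each $i\in I$ satisfies either (i) $i+1\in I$ and $w_{i+1}=0$, or (ii) $i-1\in I$ and $w_i=1$. The largest element of $I$ satisfies (ii). If $i$ is the smallest element satisfying (ii), then $i-1\in I$ satisfies neither condition, a contradiction.

\emph{Covering.} Let $\bf x$ be a path with $0\le x_0<m$. Let $\ell_i$ and $h_i$ be the largest integers not exceeding $x_i$ in $m\mathbb Z$ and in $iD+m\mathbb Z$, respectively. As $x_i$ is nondecreasing and $x_i-iD$ is nonincreasing,
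\begin{equation}\label{eq:lh}
 \ell_i-\ell_{i-1}\ge0,\qquad h_i-h_{i-1}\le D .
\end{equation}
Write $h_i=\ell_i+a_i-m\epsilon_i$ with $\epsilon_i\in\{0,1\}$. Given bits $b_i$ at the free indices, put $c_i=h_i$ if $b_i=1$ and $c_i=\ell_i$ otherwise. Then ${\bf x}\in Q({\bf c})$, and \eqref{eq:form} holds with $y_i=\ell_i/m-\epsilon_ib_i$. The left side of \eqref{eq:star} becomes
\[
 \frac{\ell_{i+1}-\ell_{i-1}}m+(1-w_{i+1}-\epsilon_{i+1})b_{i+1}+(\epsilon_{i-1}-w_i)b_{i-1}.
\]
The coefficient of $b_{i+1}$ is zero or has the sign $(-1)^{w_{i+1}}$. The coefficient of $b_{i-1}$ is zero or has the sign $(-1)^{w_i}$. Put $\sigma_i=(-1)^{w_1+\cdots+w_i}$, and write ${\bf b}\preceq{\bf b}'$ if $\sigma_ib_i\le\sigma_ib'_i$ for all $i$. The map that replaces every free bit $b_i$ by the truth value of \eqref{eq:star} preserves this order. Iterating it from the least element, we reach a fixed point. The corresponding $\bf c$ satisfies \eqref{eq:rule}.

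It remains to show that this $\bf c$ is a path. If a step is negative, then by \eqref{eq:lh} it has an endpoint $j$ with $b_j=1$. By \eqref{eq:rule}, the other step at $j$ exceeds $D$. If a step exceeds $D$, then by \eqref{eq:lh} it has an endpoint $j$ with $c_j\ne h_j$, so that $j$ is free and $b_j=0$. By \eqref{eq:rule}, the other step at $j$ is negative. A step outside $[0,D]$ therefore starts an infinite walk through adjacent steps. The indices crossed have alternately $b_j=1$ and $b_j=0$, so the walk never turns back. This is impossible, since there are only $m$ steps.
\end{IEEEproof}

Deleting the bits from the left side of \eqref{eq:star} gives a packing instead. Call ${\bf u}\in U$ \emph{admissible} if there is no free $i$ for which
\begin{equation}\label{eq:bad}
\begin{aligned}
 &(u_i,u_{i+1})=(q+1,0),\quad\text{or}\\
 &(u_i,u_{i+1})=(0,q)\ \text{ and }\ w_{i+1}=0 .
\end{aligned}
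\end{equation}
Define ${\bf c}({\bf u})$ by \eqref{eq:form}, with $y_i=u_1+\cdots+u_i$ and, for free $i$, with $b_i=1$ if and only if $u_i+u_{i+1}\ge q+1$.

\begin{proposition}\label{prop:pack}
The vectors ${\bf c}({\bf u})$ with $\bf u$ admissible are distinct and form a packing.
\end{proposition}
\begin{IEEEproof}
The step from $i$ to $i+1$ equals $mu_{i+1}+a_{i+1}b_{i+1}-a_ib_i$. If it is negative, then $u_{i+1}=0$ and $b_i=1$, so $u_i=q+1$. This is excluded. Suppose that it exceeds $D=m(q+w_{i+1})+a_{i+1}-a_i$. Then $i$ is free and $b_i=0$, so $u_i+u_{i+1}\le q$. The step is at most $mu_{i+1}+a_{i+1}$, which forces $u_{i+1}=q$ and $a_{i+1}>a$. Hence $u_i=0$ and $w_{i+1}=0$, which is also excluded. So ${\bf c}({\bf u})$ is a path.

Suppose that ${\bf c}({\bf u})$ and ${\bf c}({\bf u}')$ lie in one cube, and put $\delta_i=y_i-y'_i$. If $\delta_i\ne0$, the inequality $|m\delta_i+a_i(b_i-b'_i)|<m$ shows that $i$ is free and $b_i-b_i'=-\delta_i$. By the definition of the bits, $\delta_{i+1}-\delta_{i-1}$ is then nonzero and has the sign of $b_i-b'_i$. Thus $\delta_i(\delta_{i+1}-\delta_{i-1})<0$ whenever $\delta_i\ne0$. But $\delta_0=\delta_m=0$, so
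\[
 \sum_{i=1}^{m-1}\delta_i(\delta_{i+1}-\delta_{i-1})=0 .
\]
Hence all $\delta_i$ vanish, and ${\bf u}={\bf u}'$.
\end{IEEEproof}

\subsection{Improving the Cover}

In this subsection we assume that $m\nmid2D$ and $D\nmid m$. For $m\mid N$, write $G(z)^N=\sum_yg_{N,y}z^y$. Put $H=q+1$. Among the ways of writing $H$ as an ordered sum of $N$ nonnegative integers, $g_{N,H}$ omits only those with a summand $H$ in one of $(1-\theta)N$ prescribed places. Thus
\[
 g_{N,H}=\binom{N+q}{H}-(1-\theta)N .
\]
We first save cubes on paths with one particular endpoint.

\begin{lemma}\label{lem:pin}
For every sufficiently large multiple $N$ of $2m$, the paths with $0\le x_0<m$ and $x_N=Hm$ lie in fewer than $g_{N,H}$ cubes $Q({\bf c})$, all with $c_0=0$ and $c_N=Hm$.
\end{lemma}
\begin{IEEEproof}
The first and last coordinates of the corners can always be reset to $0$ and $Hm$, so we disregard that requirement. All entries of the paths in question lie in $[0,Hm]$.

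\emph{Case 1: $q=0$.} Let $j=\lceil m/D\rceil$, so that $j>1/\theta$. Divide the indices $1,\ldots,N$ into $\lceil N/j\rceil$ intervals of at most $j$ indices, and classify paths by the interval in which they first reach $m$. Before this interval the entries lie in $[0,m)$. From its start onward they lie in $(0,m]$, because $(j-1)D<m$. Each class therefore lies in a cube, and $\lceil N/j\rceil<\theta N=g_{N,1}$ for large $N$.

\emph{Case 2: $q\ge1$ and $\theta>1/2$.} Classify paths by the nondecreasing sequence $(\lfloor x_i/m\rfloor)_i$. There are $\binom{N+q}H$ classes, some possibly empty, and each lies in a cube. For each odd $i$, the paths with $x_{i-1}<m$ and $x_{i+1}=Hm$ make up $H+1$ classes. They have $1\le x_i\le Hm$, since $D<Hm$, so $H$ cubes suffice for them. Different odd $i$ involve different classes. We save $N/2>(1-\theta)N$ cubes.

\emph{Case 3: $q\ge1$ and $0<\theta<1/2$.} Let $\lambda$ be the last index with $x_\lambda<m$, and $\nu$ the first with $x_\nu>qm$. The \emph{middle} entries, those strictly between these indices, lie in $[m,qm]$. Recording $\lambda$, $\nu$ and the values $\lfloor x_i/m\rfloor$ of the middle entries again gives $\binom{N+q}H$ classes. Exactly $N$ of them have $\nu=\lambda+1$.

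For each pair $(\lambda,\nu)$ with $\nu\ge\lambda+2$, we take as many cubes as the pair has classes. They have the side $[0,m)$ up to index $\lambda$ and the side $(qm,Hm]$ from index $\nu$ onward. Their middle sides are as follows.
\begin{itemize}
\item If $\nu=\lambda+2$, take $q$ intervals that partition $\{a+1,\ldots,qm+a\}$.
\item If $\nu=\lambda+3$, take the $q$ squares $(jm-m,jm]\times[qm,Hm)$ with $1\le j\le q$, and the $\binom q2$ squares $[jm,jm+m)\times[j'm,j'm+m)$ with $1\le j\le j'<q$.
\item If $\nu\ge\lambda+4$, take the sides $[jm,jm+m)$ specified by the class.
\end{itemize}
These $\binom{N+q}H-N$ cubes contain all paths with $\nu\ge\lambda+2$.

They also contain every path with $\nu=\lambda+1$ and $1\le\lambda\le N-2$. If $x_{\lambda+1}\le qm+a$, it lies in a cube of the pair $(\lambda,\lambda+2)$. If $x_\lambda\ge a+1$, it lies in a cube of the pair $(\lambda-1,\lambda+1)$. Otherwise the inequality $x_{\lambda+1}-x_\lambda\le qm+a$ gives $x_\lambda\ge1$ and $x_{\lambda+1}\le qm+2a<Hm$. The path then lies in the cube of the pair $(\lambda-1,\lambda+2)$ with middle square $(0,m]\times[qm,Hm)$.

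Two more cubes handle $\lambda=0$ and $\lambda=N-1$. The total is less than $g_{N,H}$ once $\theta N>2$.
\end{IEEEproof}

This saving lowers the enumerator for very small $t$. Comparing coefficients then carries the improvement to every $t$.

\begin{proposition}\label{prop:strict}
There is a cover $\mathcal S$, of some length $N'$, with $F_{\mathcal S}(t)<G(t^m)^{N'}$ for all $t>0$.
\end{proposition}
\begin{IEEEproof}
For $m\mid N$, let $\mathcal T_N$ be the concatenation of $N/m$ copies of $\mathcal T$. Its members end at multiples of $m$, and at most $g_{N,y}$ of them end at $ym$.

Fix $N$ as in Lemma \ref{lem:pin}. In every member of $\mathcal T_N$ that ends at $Hm$, change the last coordinate to $Hm+1$. Only paths with $x_N=Hm$ can become uncovered, so adding the cubes of Lemma \ref{lem:pin} gives a cover $\mathcal S_1$. It satisfies
\[
 F_{\mathcal S_1}(t)\le G(t^m)^N-t^{Hm}+g_{N,H}\,t^{Hm+1}.
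\]
Fix $0<t_0<1/g_{N,H}$. Then $F_{\mathcal S_1}(t_0)<G(t_0^m)^N$.

Concatenate $j$ copies of $\mathcal S_1$. Replace each resulting vector, with last coordinate $e$, by two copies with last coordinates $m\lfloor e/m\rfloor$ and $m\lceil e/m\rceil$. This gives a cover $\mathcal S_2$ whose members end at multiples of $m$. For large $j$,
\[
 F_{\mathcal S_2}(t_0)\le2t_0^{-m}F_{\mathcal S_1}(t_0)^j<G(t_0^m)^{jN}.
\]
So for some $y$, fewer than $g_{jN,y}$ members of $\mathcal S_2$ end at $ym$. These members alone cover all paths with $0\le x_0<m$ and $\lfloor x_{jN}/m\rfloor=y$. Substituting them for the members of $\mathcal T_{jN}$ that end at $ym$ gives a cover with enumerator at most $G(t^m)^{jN}-t^{ym}$.
\end{IEEEproof}

\subsection{The Capacity}
\label{sec:proofA}

\begin{IEEEproof}[Proof of Theorem \ref{thm:A}]
Part (a) follows from Proposition \ref{prop:cover} and Lemma \ref{lem:red} with $\rho=r$.

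For (b), suppose first that $m\mid2D$. Either $a=0$ and no index is free, or $a=m/2$ and every free $i$ has $w_i=0$ and $w_{i+1}=1$. In both cases all of $U$ is admissible, and Proposition \ref{prop:pack} gives a packing with enumerator $G(t^m)^m$. If $D\mid m$, take the two paths of length $m/D$ whose steps are all $0$ or all $D$. They form a packing with enumerator $1+t^m=G(t^m)^{m/D}$. In either situation Lemma \ref{lem:red} gives $C\ge\log r$.

If neither divisibility holds, the cover of Proposition \ref{prop:strict} has $\Phi<1$ at $\rho=r$. By continuity, this also holds at some $\rho\in(1,r)$. Hence $C<\log r$.

For (c), the inequality between the arithmetic and geometric means gives $[q+1]_z\ge(q+1)z^{q/2}$. Thus $\eta\le(q+1)^{-2}\le1/9$. Choose ${\bf u}\in U$ with probability proportional to $z^{u_1+\cdots+u_m}$. Its coordinates are independent, and each of the two events in \eqref{eq:bad} has probability at most $\eta$. Let $p_i$ be the probability that $u_1,\ldots,u_i$ contain no excluded pair. Then $p_0=p_1=1$ and
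\[
 p_{i+1}\ge p_i-2\eta p_{i-1}.
\]
Since $1-4\eta>1/2$, induction gives $p_{i+1}\ge(1-4\eta)p_i$. By \eqref{eq:U}, the packing of Proposition \ref{prop:pack} has $F(1/r)\ge\big((1-4\eta)G(z)\big)^m$. Put $\rho=r(1-4\eta)^{1/(d+1)}$. If $\rho\le1$, there is nothing to prove. Otherwise $F(1/\rho)\ge F(1/r)$ gives $\Phi\ge1$, and Lemma \ref{lem:red} applies.
\end{IEEEproof}

\begin{example}
Let $P=1$. For the $(2,7)$ constraint and $K=1$, the capacity is $-\frac12\log z\approx0.356$, where $z^3[3]_z[4]_z=1$. The code of \cite{kst}, adapted to the constraint by allowing the runlengths $2,4,6$, has rate only about $0.338$.

For shifts by one cell in either direction, that is $K=2$, the cover and the packing above give $0.264<C<0.275$ for the $(2,7)$ constraint, and $0.304<C<0.309$ for the $(2,10)$ constraint.\myqed
\end{example}

\section{Zero-error capacity of FIFO lines}
\label{sec:B}

In Model B an optimal code can be read off from a single run of the line. Offer a packet in every slot, and let every processing time take its largest value $K_v$. Denote the resulting times by $\beta^*_v(l)$ and $t^*_v(l)$, and put
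\[
 e_l=t_0^*(l),\qquad f_l=t_J^*(l).
\]
Both sequences are strictly increasing, $e_1=1$, and $e_l\le t^*_v(l)\le f_l$.

We use two properties of \eqref{eq:rec}. First, it is monotone in all the times that occur in it. Second, if every packet admitted by slot $s$ has left by slot $s$, then these packets contribute only terms of size at most $s+1$ to later maxima. The line then behaves from slot $s+1$ onward as it does from slot $1$, and we say that it is \emph{clear} at $s$.

\subsection{Optimal Codes}

For $j\ge0$, a \emph{block of weight $j$} is a word of length $f_{j+1}$ whose nonzero symbols are exactly in the positions $e_1,\ldots,e_j$. There are $P^j$ such blocks. Let $\mathcal C(n)$ be the set of prefixes of length $n$ of infinite concatenations of blocks.

\begin{example}
For the $\shift(1;2)$ with a buffer of size $2$, we have $(e_l)=(1,2,4,5,\ldots)$ and $f_l=e_l+2$. The blocks are $000$, $1000$, $110000$, $1101000$, and so on.\myqed
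\end{example}

\begin{theorem}\label{thm:code}
For every FIFO line and every $n$, the set $\mathcal C(n)$ is a zero-error code of the largest possible size. This size satisfies
\begin{equation}\label{eq:M}
 M(n)=\sum_{j\ge0:\ e_j\le n}P^j\,M(n-f_{j+1}),\qquad n\ge1,
\end{equation}
where $e_0=0$ and $M(n)=1$ for $n\le0$.
\end{theorem}
\begin{IEEEproof}
A prefix of a block containing $j$ packets, followed by infinitely many zeros, is a block of weight $j$ followed by blocks of weight $0$. Thus every codeword, followed by zeros, is a concatenation of blocks. The weight of the first block is the least $j$ for which slot $e_{j+1}$ is empty. Classifying codewords by their first block gives \eqref{eq:M}.

\emph{Decoding.} Suppose that the first block has weight $j$. Induction in \eqref{eq:rec} shows that $\beta_0(l)\le e_l$, $t_0(l)=e_l$ and $t_v(l)\le t_v^*(l)$ for $l\le j$. So no packet of this block is lost, and the $l$'th one leaves by slot $f_l$. No further packet is sent until after slot $f_{j+1}$. Consequently $j+1$ is the least $l$ such that fewer than $l$ packets have left by slot $f_l$. The receiver thus learns $j$, and it sees the types. The line is clear at the end of the block, so the next block is decoded in the same way.

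\emph{Optimality.} Take an arbitrary input $\bf x$ of length $n$, possibly one that causes losses. We choose its processing times as follows. For $l=1,2,\ldots$, as long as an $l$'th packet is admitted by slot $f_l$, put
\begin{equation}\label{eq:adv}
 t_v(l)=\max\{\beta_v(l),\,t_v^*(l)\},\qquad 1\le v\le J .
\end{equation}
We claim that this choice is allowed and that
\begin{equation}\label{eq:sand}
 t_v^*(l)\le t_v(l)\le f_l,\qquad 0\le v\le J .
\end{equation}
Use induction on $l$ and then on $v$. Monotonicity gives $\beta_v(l)\ge\beta^*_v(l)$. For $v=0$ this yields $t_0(l)\ge e_l$, while $t_0(l)\le f_l$ by assumption. For $v\ge1$ it yields $0\le t_v(l)-\beta_v(l)\le K_v$, so the choice is allowed. The lower bound in \eqref{eq:sand} is immediate from \eqref{eq:adv}. The upper bound holds because $t_v^*(l)\le f_l$, $t_{v-1}(l)\le f_l$, and $t_u(l-B)+1\le f_{l-B}+1\le f_l$. This proves the claim. In particular, the $l$'th packet leaves exactly in slot $f_l$.

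Let $j+1$ be the first $l$ such that no $l$'th packet is admitted by slot $f_l$. The line is clear at $f_{j+1}$. Record the block of weight $j$ with the types of the $j$ admitted packets, and restart the procedure in the next slot.

This produces a concatenation of blocks, which determines the output. By \eqref{eq:sand} with $v=0$, each of its packets occurs no later than the corresponding admitted packet of $\bf x$. So the concatenation is a word of $\mathcal C(n)$ followed by zeros. We have found $|\mathcal C(n)|$ outputs such that every input can produce one of them. No zero-error code can have more codewords.
\end{IEEEproof}

\begin{remark}[Feedback]
The choice \eqref{eq:adv} uses no information about later arrivals. Hence $M(n)$ remains optimal if the transmitter, still sending in the first $n$ slots, is told of past departures and losses.\myqed
\end{remark}

\subsection{The Capacity}

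Let $r$ now be the smallest number $x>1$ for which
\begin{equation}\label{eq:kraft}
 \sum_{l\ge1}P^{l-1}x^{-f_l}\le1 .
\end{equation}
It exists by monotone convergence, since the sum diverges at $x=1$ and, as $f_l\ge l$, is at most $1$ at $x=P+1$.

Call a line \emph{lossless} if $(0,0,1)$ is its only window starting at $0$. For such a line, let $\tau_l$ be the random departure slot of the $l$'th packet when a packet is sent in every slot. Postponing the packets after the $i$'th to the slots $\tau_i+1,\tau_i+2,\ldots$ shows that $\mathbb E\tau_{i+j}\le\mathbb E\tau_i+\mathbb E\tau_j$. Hence
\[
 \mu=\lim_{l\to\infty}\frac{\mathbb E\tau_l}{l}=\inf_l\frac{\mathbb E\tau_l}{l}\ge1
\]
exists.

\begin{theorem}\label{thm:B}
\begin{itemize}
\item[(a)] If the delays $t_J(l)-t_0(l)$ are uniformly bounded, in particular if the line has a window $(0,J,B)$, then its zero-error capacity is $\log r$.
\item[(b)] The zero-error capacity of a lossless line is $\max\{\log r,\ (\log P)/\mu\}$.
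\end{itemize}
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:rec},
\[
 t_J(l)\le\max\{t_0(l),\,t_J(l-1)+1\}+\sum_vK_v .
\]
With a window $(0,J,B)$, packet $l-B$ has left when packet $l$ is admitted. The delays are then at most $B(1+\sum_vK_v)$.

Let $A(s)$ be the number of concatenations of blocks with total length exactly $s$. Then $A(0)=1$ and $A(s)=\sum_lP^{l-1}A(s-f_l)$ for $s\ge1$, so \eqref{eq:kraft} gives $A(s)\le r^s$. For $1<x<r$ the series
\[
 \sum_sA(s)x^{-s}=\sum_{i\ge0}\Big(\sum_lP^{l-1}x^{-f_l}\Big)^i
\]
diverges, so $\limsup_s A(s)^{1/s}=r$. These concatenations form zero-error codes whose outputs have length $s$. Thus $\log r$ is achievable for every line. For a lossless line, the codes $\{1,\ldots,P\}^n$ achieve $(\log P)/\mu$.

For the converse, let $\mathcal C$ be a zero-error code of length $n$. Assign to each ${\bf x}\in\mathcal C$ the concatenation constructed in the proof of Theorem \ref{thm:code}. This assignment is injective. Unless ${\bf x}={\bf 0}$, the last nonzero block starts after some slot $s$ and has some weight $j$, where $0\le s<n$ and $1\le j\le n$. At most $r^sP^j$ codewords have a given pair $(s,j)$.

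In case (a), the last packet leaves in slot $s+f_j\le n+O(1)$. Also $P^{j-1}\le r^{f_j}$, by \eqref{eq:kraft}. Hence $|\mathcal C|=O(n^2r^n)$, which proves (a) because $L_{\rm av}\ge n$.

In case (b), let $R$ be the claimed capacity and $L({\bf x})$ the expected output length for the input $\bf x$. The last $j$ packets of $\bf x$ are sent after slot $s$. Removing the other packets and moving these to the slots $s+1,\ldots,s+j$ cannot delay them. So $L({\bf x})\ge s+\mathbb E\tau_j\ge s+\mu j$. Since $r^sP^j\le2^{R(s+\mu j)}$, Jensen's inequality gives
\[
 |\mathcal C|\,2^{-RL_{\rm av}}\le\sum_{{\bf x}\in\mathcal C}2^{-RL({\bf x})}\le n^2+1 .
\]
The rate is therefore at most $R+n^{-1}\log(n^2+1)$.
\end{IEEEproof}

For a line with one shared buffer, the series \eqref{eq:kraft} can be summed.

\begin{corollary}\label{cor:B}
Suppose that all windows have the form $(v,v,1)$, apart from one window $(0,J,B)$. Let $B=\infty$ mean that this window is absent. Put
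\[
 T=1+\sum_{v=1}^JK_v,\qquad S=1+\max\{K_v: v\text{ is a server}\}.
\]
Then the number $r$ in Theorem \ref{thm:B} is the positive solution of
\begin{align}
 Pr^{-S}+r^{-T}&=1 &&\text{if } BS\ge T,\label{eq:big}\\
 P^B+\sum_{b=0}^{B-1}(Pr^{-S})^b&=r^T &&\text{if } BS\le T.\label{eq:small}
\end{align}
\end{corollary}
\begin{IEEEproof}
Put $K_0=0$. Unrolling \eqref{eq:rec} shows that $f_l-1$ is the largest weight of a walk from $(0,1)$ to $(J,l)$ using the following moves:
\begin{itemize}
\item $(v-1,j)\to(v,j)$, of weight $K_v$;
\item $(v,j)\to(v,j+1)$, of weight $K_v+1$, where $v$ is $0$ or a server;
\item $(J,j)\to(0,j+B)$, of weight $1$.
\end{itemize}
A walk with $i$ moves of the third kind has $l-1-iB$ moves of the second kind. Its weight is at most $(i+1)T-1+(l-1-iB)S$, with equality if all moves of the second kind are made at a slowest server. If $BS\ge T$, it follows that $f_l=T+(l-1)S$. If $BS\le T$, it follows that $f_{iB+b+1}=(i+1)T+bS$ for $0\le b<B$. Summing the geometric series in \eqref{eq:kraft} gives the two equations.
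\end{IEEEproof}

The shift channel has $T=K+1$ and $S=1$. For $B\ge K+1$, equation \eqref{eq:big} is \eqref{eq:old1}. For every smaller buffer the capacity is $\log r$, where
\[
 r^{K+1}=P^B+1+\frac Pr+\cdots+\Big(\frac Pr\Big)^{B-1}.
\]

The single-server queue has $T=S=K+1$, so $r^{K+1}=P+1$. For $B=\infty$ we have $\mu=\mathbb E[\kappa]+1$, and Theorem \ref{thm:B}(b) gives \eqref{eq:old2}. For every finite $B$ the capacity is $\log(P+1)/(K+1)$. Thus, when the second term of \eqref{eq:old2} is the larger one, the capacities with finite buffers do not approach the capacity with an infinite buffer.

\section{Concluding remarks}
\label{sec:end}

For FIFO lines, the admission and departure times of the slowest saturated run determine an optimal code of each length, even when packets can be lost at the entrance. Our argument does not cover losses inside the line. Nor does it cover the shift channel with reordering of several types of particles, the other direction proposed in \cite{kst}; see \cite{bz} for recent bounds on a closely related channel.

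For the runlength-limited shift channel, Theorem \ref{thm:A} falls short of an exact formula for all parameters. When $K+1$ does not divide $2(k-d)$ and $k-d$ does not divide $K+1$, it shows that the capacity is strictly below the value given by \eqref{eq:r}, and for $q\ge2$ it bounds the difference. The exact value remains open. The smallest such case is $K=2$, $k-d=2$.

\end{document}
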